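\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\bP}{\breve P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

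\title{Oort's conjecture for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd. We describe the stabilizer of a generic point of a basic minuscule affine Deligne--Lusztig variety, for any unramified simple adjoint group over $\Q_p$, in terms of the Moy--Prasad filtration. It is torsion free except in three explicit families. We deduce the analogue of Oort's conjecture on generic automorphism groups for the basic locus of Shimura varieties of Hodge type with hyperspecial level, outside these families.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $k$ be an algebraic closure of $\F_p$. Let $(\mathbf G,\mathbf X)$ be a Shimura datum of Hodge type, with cocharacter $\mu$, and fix a level $K_pK^p$ with $K_p$ hyperspecial and $K^p$ small. We denote by $\cS$ the fiber over $k$ of the canonical integral model \cite{K1}, and by $\cS_{\rm bas}$ its basic locus. A Hodge embedding attaches to $z\in\cS(k)$ a polarized abelian variety $A_z$ with $\ell$-adic and crystalline tensors, cf.\ \cite{K2}. Let $\Aut(z)$ be the finite group of automorphisms of $A_z$ which preserve these tensors. No condition is imposed on the level structure.

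In the Siegel case of genus $g\ge2$, Oort conjectured that $\Aut(z)=\{\pm1\}$ on a dense open subset of the supersingular locus \cite[Problem 4]{EMO}. This was recently proved by Viehmann \cite{V}. Philippe, Schnelle and Viehmann \cite{PSV} then proved an analogue for unitary groups over an imaginary quadratic field in which $p$ splits.

The purpose of this paper is to treat all Shimura data of Hodge type. Some cases have to be set aside, and they are local at $p$. A simple adjoint unramified group over $\Q_p$ has the form $G=\Res_{F/\Q_p}H$, with $F/\Q_p$ unramified of degree $d$ and $H$ absolutely simple. A minuscule coweight $\mu\neq0$ of $G$ has $d$ components $\mu_\tau$, some of which may vanish. We call $(G,\mu)$ \emph{exceptional} if exactly one $\mu_\tau$ is non-zero, if this component is $\omega_1^\vee$ up to a diagram automorphism, and if $H$ is one of the following groups:
\begin{enumerate}
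\item[(a)] $\PGL_n$, with $n\ge2$;
\item[(b)] the unramified projective unitary group in $n$ variables, with $n\ge4$ even;
\item[(c)] the split adjoint orthogonal group in $n\ge5$ variables.
\end{enumerate}
By the accidental isomorphisms, case (c) includes $({\rm PGSp}_4,\omega_2^\vee)$ and $(\PGL_4,\omega_2^\vee)$.

\begin{thm}\label{global}
Assume that every $\Q$-simple factor of $\mathbf G^{\rm ad}$ has a $\Q_p$-simple factor on which $\mu$ is non-trivial and not exceptional. Then there is a dense open subset $U\subset\cS_{\rm bas}$ such that, for all $z\in U(k)$, the group $\Aut(z)$ is contained in the center of $\mathbf G(\Q)$.
\end{thm}

The following two cases are obtained by inspecting the list.

\begin{coro}
The conclusion of Theorem \ref{global} holds for
\begin{enumerate}
\item[(i)] the Hilbert--Siegel variety of genus $g$ for a totally real field in which $p$ is unramified, if $g\ge3$ or if $p$ is not totally split;
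\item[(ii)] the unitary Shimura variety of signature $(a,a')$, $1\le a\le a'$, for an imaginary quadratic field in which $p$ is inert, unless $a=1$ and $a'$ is odd.
\end{enumerate}
\end{coro}

Theorem \ref{global} comes from a local statement, which holds for all Dynkin types. Let $G=\Res_{F/\Q_p}H$ and $\mu\ne0$ be as above, let $b$ represent the basic class in $B(G,\mu)$, and put $J=J_b(\Q_p)$. The group $J$ acts on the affine Deligne--Lusztig variety $X=X_\mu(b)$. For an irreducible component $Z$ of $X$, let $\Gamma_Z\subset J$ be the subgroup which fixes $Z$ pointwise. It is the stabilizer of every point of a dense open subset of $Z$ (Corollary \ref{generic}).

\begin{thm}\label{local}
The group $\Gamma_Z$ is torsion free if and only if $(G,\mu)$ is not exceptional.
\end{thm}

In fact we can describe $\Gamma_Z$. The stabilizer $P$ of $Z$ in $J$ is a very special parahoric subgroup \cite{HZZ}. Let $y$ be its vertex, viewed in the building of $G$ over $\breve\Q_p$. Let $\bP_s$ be the Moy--Prasad filtration at $y$ of the parahoric subgroup $\bP\subset G(\breve\Q_p)$, and put $P_s=J\cap\bP_s$. A point $x$ of $X$ is a vertex of the same building. The maximum of $\alpha(y-x)$ over the roots $\alpha$, computed in an apartment containing $x$ and $y$, is constant on a dense open subset of $Z$. We write this constant as $r+1$.

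\begin{thm}\label{structure}
If $r<0$, then $Z$ is a point and $\Gamma_Z=P$. If $r\ge0$, then $\Gamma_Z$ consists of those elements of $P_r$ whose class in $\bP_r/\bP_{r+}$ is invariant under conjugation by $\bP$. In particular $P_{r+}\subset\Gamma_Z\subset P_r$, and $\Gamma_Z=P_{r+}$ if $r\notin\Z$.
\end{thm}

In the Siegel case this gives the full automorphism group of the generic $p$-divisible group. Let $\Pi$ be a uniformizer of the quaternion division algebra over $\Q_p$.

\begin{coro}\label{siegel}
Let $g\ge3$. The following holds on a dense open subset of the moduli space of principally polarized supersingular $p$-divisible groups $Y$ of dimension $g$. Let $Y_0\to Y$ be the minimal isogeny from a superspecial $p$-divisible group, and let $\eta$ be the induced polarization of $Y_0$. Then the automorphisms of the polarized $p$-divisible group $Y$ are exactly the automorphisms of $(Y_0,\eta)$ which are congruent to $\pm1$ modulo $\Pi^{g-1}$.
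\end{coro}

The proofs use no coordinates on $Z$. Theorem \ref{structure} is forced by the fact that $\Gamma_Z$ is normal in $P$. It shows that torsion in $\Gamma_Z$ confines $Z$ to a small neighbourhood of $y$. On the other hand, the dimension formula for $X$ implies that a certain set of roots is small and linearly independent. These two conditions are rarely compatible. Since the split groups of type $A$ need a different count, we treat them separately.

Before \cite{V}, Oort's conjecture had been established in low genus, cf.\ \cite{I,KP,KYY}, and for even $g$ and $p\ge5$ by Karemaker and Yu \cite{KY1}, who have since given another proof for odd $p$ \cite{KY2}. For ${\rm GL}_n$ and all $p$, the generic stabilizer is computed in \cite{PSV} by means of Dieudonn\'e modules, and Theorem \ref{structure} agrees with that computation. Shimada and Takamatsu \cite{ST} treat certain strata of the Siegel supersingular locus for $p\ge5$, with analogues for ${\rm GL}_{2g}$ and ${\rm GSO}_{4m}$. They too exploit the parahoric stabilizer of a component, and the case $r=0$ of Theorem \ref{structure} is close to an argument of theirs. The dimension count for Iwahori orbits in section \ref{proofs} is the semi-module method of de Jong--Oort, Viehmann and Hamacher, in the group-theoretic form due to Nie \cite{N}.

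The assumption $p\neq2$ cannot be dropped from Theorem \ref{local}, cf.\ section \ref{concl}.

\medskip

{\bf Notation.} We write $L=\breve\Q_p$, with ring of integers $O_L$ and Frobenius $\sigma$. We fix a reductive model of $G$ over $\Z_p$. Then
$$X(k)=\{g\in G(L)/G(O_L)\mid g^{-1}b\sigma(g)\in G(O_L)\mu(p)G(O_L)\}.$$
All schemes in the affine Grassmannian are perfect schemes, and we identify them with their sets of $k$-points. We put $\dft=\rk_{\Q_p}G-\rk_{\Q_p}J_b$. By \cite{H,Z} and \cite{Ta}, $X$ is equidimensional, with
\begin{equation}\label{dim}
\dim X=\langle\rho,\mu\rangle-\tfrac12\dft .
\end{equation}
The roots of the classical groups are written in the usual coordinates $\ep_1,\dots,\ep_n$. An exponent on an entry of a vector indicates repetition.

\section{The stabilizer of a generic point}\label{stab}

Until the end of section \ref{proofs}, the group $G$ is adjoint and $\Q_p$-simple, and $\mu\neq0$. In particular, $H$ is not of type $G_2$. We fix the component $Z$.

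Let $\cB$ be the building of $G$ over $L$. Since $G$ is adjoint and split over $L$, we may identify $G(L)/G(O_L)$ with the set of special vertices of $\cB$. The operator $\Phi=b\sigma$ acts on $\cB$, and it acts on $G(L)$ by $g\mapsto b\sigma(g)b^{-1}$. Then $J=G(L)^\Phi$, the building of $J_b$ is $\cB^\Phi$, and $X$ is the set of special vertices $x$ with $\inv(x,\Phi x)=\mu$.

Choose a $\Phi$-stable apartment $\cA$ such that $\cA^\Phi$ is an apartment of $J_b$, and a $\Phi$-stable alcove $C\subset\cA$ with $y\in\overline C$. Let $T$ be the corresponding maximal torus, $R$ its root system and $W$ its Weyl group. Let $\varphi$ be the linear part of $\Phi$ on $V=X_*(T)\otimes\R$. For $\alpha\in R$, the class of $\alpha(y-x)$ in $\R/\Z$ does not depend on the special vertex $x\in\cA$. We call it the \emph{level} of $\alpha$. Let $e$ be the smallest positive integer which kills all levels.

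The quotient $M=\bP/\bP_{0+}$ is a connected reductive group over $k$, and $\Phi$ gives it an $\F_p$-structure. Its root system is the set $R_0$ of roots of level $0$. For $s>0$ put $\g_s=\bP_s/\bP_{s+}$. The following facts are standard, cf.\ \cite{MP}.
\begin{itemize}
\item The $M$-module $\g_s$ vanishes unless $s\in\frac1e\Z$. It is the sum of the root spaces $\g^\alpha$ of level $s$ and, if $s\in\Z$, of the Lie algebra $\mathfrak t$ of $T$ over $k$. For $s\in\Z$ it is isomorphic to $\Lie M$.
\item The commutator induces the Lie bracket $\g_s\times\g_t\to\g_{s+t}$.
\item By Lang's theorem, $P/P_{0+}=M(\F_p)$ and $P_s/P_{s+}=\g_s^\Phi$. The latter spans $\g_s$ over $k$.
\end{itemize}
We put $\z_s=\g_s^M$. Thus $\z_s=0$ for $s\notin\Z$, and $\z_s\subset\mathfrak t$ is the kernel of $\Lie M\to\Lie M^{\rm ad}$ for $s\in\Z$. In particular $\z_{1/e}=0$, since $M$ is adjoint when $e=1$.

By \cite[Theorem A and Proposition 2.2.5]{HZZ}, $y$ is a special vertex of the building of $J_b$, and $|R_0|$ is maximal among all its vertices. Hence $M^{\rm ad}$ is $\F_p$-simple or trivial. If $J_b$ is quasi-split, then $R_0=R$ and $e=1$. Otherwise, $\Phi^d$ acts on the affine Dynkin diagram of $H$ without fixing a special node, and $y$ corresponds to an orbit whose complement has the largest number of roots. The tables in \cite[\S4.3]{Ti} give the following list. It describes $y$ and $R_0$ in each of the $d$ factors of $G_L$, for a suitable special origin and suitable coordinates.

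\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l|l|c|c}
 & $H$ & $y$ & $R_0$ & $e$ & $\dft$\\ \hline
1 & $A_{n-1}$ & each $\frac je$, $0\le j<e$, $\frac ne$ times & $(A_{n/e-1})^e$ & $e\mid n$ & $n-\frac ne$\\
2 & ${}^2A_{n-1}$, $n\ge4$ even & $(\frac12,0^{n-1})$ & $A_{n-2}$ & 2 & 1\\
3 & $B_n$, $n\ge2$ & $((\frac12)^n)$ & $D_n$ & 2 & 1\\
4 & $C_n$, $n=2m\ge4$ & $((\frac12)^m,0^m)$ & $C_m\times C_m$ & 2 & $m$\\
5 & $C_n$, $n\ge3$ odd & $((\frac14)^n)$ & $A_{n-1}$ & 2 & $\frac{n+1}2$\\
6 & $D_n$, $n\ge4$ & $(\frac12,0^{n-1})$ & $D_{n-1}$ & 2 & 2\\
7 & $D_n$ ($n$ even), ${}^2D_n$ ($n$ odd), $n\ge5$ & $((\frac14)^n)$ & $A_{n-1}$ & 2 & $\lfloor\frac n2\rfloor$\\
8 & ${}^2D_n$, $n=2m\ge4$ & $((\frac12)^m,0^m)$ & $D_m\times D_m$ & 2 & $m$\\
9 & $D_n$, $n=2m+1\ge5$ & $((\frac12)^m,\frac14,0^m)$ & $D_m\times D_m$ & 4 & $m+2$\\
10 & $E_6$ & & $D_4$ & 3 & 4\\
11 & $E_7$ & & $E_6$ & 2 & 3
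\end{tabular}
\end{center}

In rows 1 and 9, the class of $b$ in $\pi_1(G)_\sigma$ has order $e$. This class is the sum of the classes of the $\mu_\tau$.

Let $I\subset\bP$ be the Iwahori subgroup of $C$. The component $Z$ lies in a finite union of $I$-orbits. Hence there is a unique special vertex $x_0\in\cA$ such that $Z\cap Ix_0$ is open and dense in $Z$. We put
$$\lambda=y-x_0,\qquad \lambda'=y-\Phi x_0=\varphi\lambda,\qquad \nu=\lambda'-\lambda .$$
Then $r+1=\max_\alpha\alpha(\lambda)=\max_\alpha\alpha(\lambda')$. Let $\alpha$ be a root of level $s\ge0$. The affine root subgroup with gradient $\alpha$ and depth $s$ at $y$ fixes $x_0$ if $\alpha(\lambda)\le s$, and does not fix it if $\alpha(\lambda)\geq s+1$. For $s>0$, the Iwahori factorization shows that the stabilizer of $x_0$ in $\bP_s$ has image
\begin{equation}\label{image}
(\mathfrak t\cap\g_s)\oplus\bigoplus\nolimits_{\alpha(\lambda)\le s}\g^\alpha\ \subset\ \g_s .
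\end{equation}
The stabilizer of $x_0$ in $\bP$ maps onto the parabolic subgroup of $M$ with roots $\{\alpha\in R_0\mid\alpha(\lambda)\le0\}$.

We will use three propositions. Their proofs are postponed to section \ref{proofs}.

\begin{prop}\label{span}
{\rm(i)} Let $s>0$ and $v\in\g_s^\Phi$. Suppose that there are a root $\alpha$ of level $s$ and an element $m\in M(k)$ such that $\Ad(mh)v$ has no component in $\g^\alpha$, for all $h\in M(\F_p)$. Then $v\in\z_s$.

{\rm(ii)} A normal subgroup of $M(\F_p)$ which lies in a proper parabolic subgroup of $M$ is central in $M$.
\end{prop}

\begin{prop}\label{comm}
{\rm(i)} The group $M(k)$ acts faithfully on $\g_{1/e}$.

{\rm(ii)} Let $s>0$ and $0\ne v\in\g_s$. Then $[v,\g_{1/e}]\neq0$. If there is a root of level $s+\frac1e$, then $[v,\g_{1/e}]\not\subset\z_{s+1/e}$.
\end{prop}

Let $N=\{\alpha\in R\mid\alpha(\nu)=1\}$. We call $\alpha\in N$ a \emph{crossing root} if $\alpha(\lambda)<0<\alpha(\lambda')$.

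\begin{prop}\label{cross}
The coweight $-\nu$ is conjugate to $\mu$. The crossing roots are linearly independent, and their number is at most $\dft$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{structure}]
If $r<0$, then $\bP$ fixes $x_0$, so $Z=\{x_0\}$ and $\Gamma_Z=P$.

Let $r\ge0$, and let $\Delta\subset P_r$ be the subgroup described in the theorem. The group $(T(L)\cap\bP_r)\,\bP_{r+}$ fixes $x_0$, and it contains all $\bP$-conjugates of $\Delta$. Hence $\Delta$ fixes $\bP x_0$ pointwise. Since this orbit contains a dense subset of $Z$, we get $\Delta\subset\Gamma_Z$.

For the converse, choose a point $gx_0\in Z$ with $g\in\bP$, and a root $\alpha$ with $\alpha(\lambda)=r+1$. The group $\Gamma_Z$ is normal in $P$. Therefore
\begin{equation}\label{conj}
g^{-1}h\gamma h^{-1}g\ \text{ fixes }x_0,\qquad\text{for all }\gamma\in\Gamma_Z,\ h\in P .
\end{equation}
If $r=0$, the image of $\Gamma_Z$ in $M(\F_p)$ is thus a normal subgroup contained in a parabolic subgroup. This parabolic subgroup is proper, because $\alpha\in R_0$ and $\alpha(\lambda)=1$. Proposition \ref{span} (ii) gives $\Gamma_Z=\Delta$.

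Now let $r>0$. By \eqref{image}, \eqref{conj} and Proposition \ref{span} (i), we have $\Gamma_Z\cap P_r=\Delta$. Suppose that $\Gamma_Z\not\subset P_r$. Let $s<r$ be maximal such that there is an element $\gamma\in\Gamma_Z$ in $P_s\smallsetminus P_{s+}$, and let $\bar\gamma$ be its class modulo $P_{s+}$. For $u\in P_{1/e}$ with class $\bar u$, the commutator of $\gamma$ and $u$ lies in $\Gamma_Z\cap P_{s+1/e}$. Its class in $\g_{s+1/e}$ is $(\Ad(\bar\gamma)-1)\bar u$ if $s=0$, and $[\bar\gamma,\bar u]$ if $s>0$.

The classes $\bar u$ span $\g_{1/e}$. By Proposition \ref{comm}, we can therefore choose $u$ such that the class of the commutator is non-zero. The maximality of $s$ then forces $s+\frac1e=r$. But in this case Proposition \ref{comm} allows us to choose $u$ such that the class is not in $\z_r$. (For $s=0$, recall that $\z_{1/e}=0$.) This contradicts $\Gamma_Z\cap P_r=\Delta$.
\end{proof}

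\begin{coro}\label{generic}
There is a dense open subset $Z^\circ\subset Z$ all of whose points have stabilizer $\Gamma_Z$ in $J$.
\end{coro}

\begin{proof}
Remove from $Z$ the other irreducible components of $X$. The stabilizer of a remaining point lies in $P$. The group $P/\Gamma_Z$ is finite, and we also remove the fixed loci of its non-trivial elements.
\end{proof}

Put $s_0=\lfloor e/2\rfloor/e$.

\begin{coro}\label{small}
If $\Gamma_Z$ is not torsion free, then $J_b$ is not quasi-split, and
\begin{equation}\label{bound}
|\alpha(\lambda)|<1+s_0\quad\text{and}\quad|\alpha(\lambda')|<1+s_0\qquad\text{for all }\alpha\in R .
\end{equation}
\end{coro}

\begin{proof}
First note that
\begin{equation}\label{tf}
P_s\text{ is torsion free for }s>\tfrac1{p-1}.
\end{equation}
Indeed, $P_s$ is a pro-$p$-group. For $\gamma\in P_s$, the operator $\Ad(\gamma)-1$ raises the Moy--Prasad filtration of $\Lie G$ by $s$, so its eigenvalues have valuation at least $s$. If $\gamma$ has order $p$, one of these eigenvalues is $\zeta_p-1$, which has valuation $\frac1{p-1}$.

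If $e=1$, then $\lambda$ is a coweight, and it is non-zero because $\nu\ne0$. So $r\ge0$. Since $M$ is adjoint, Theorem \ref{structure} gives $\Gamma_Z\subset P_1$. If $e>1$ and $r\ge s_0$, then Theorem \ref{structure} gives $\Gamma_Z\subset P_{s_0+1/e}$, and $s_0+\frac1e>\frac12$. In both cases $\Gamma_Z$ is torsion free, by \eqref{tf}.
\end{proof}

\section{The case when $H$ is not $\PGL_n$}\label{notA}

In this section we prove Theorem \ref{local} when $H$ is not split of type $A$.

Suppose first that $\Gamma_Z$ is not torsion free. By Corollary \ref{small}, we are in one of the rows 2--11 of the table, and \eqref{bound} holds. If $e\le3$, then \eqref{bound} says that $|\alpha(\lambda)|\le1$ and $|\alpha(\lambda')|\le1$ for all $\alpha$. Hence every root in $N\smallsetminus R_0$ is a crossing root. If $e=4$, the same reasoning shows that every root in $N$ of level $\frac12$ is a crossing root.

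Consider a factor with $\mu_\tau\ne0$. Let $c$ be the number of crossing roots in this factor. By Proposition \ref{cross}, the component $\nu_\tau$ is minuscule, and the sum of the numbers $c$ over all such factors is at most $\dft$. In type $D$, we say that $\nu_\tau$ is a vector if it is $\pm\ep_i$, and a spinor if all its coordinates are $\pm\frac12$. We go through the rows.

\smallskip
\noindent\emph{Row 2.} Let $\nu_\tau$ have $a$ entries $1$ and $n-a$ entries $0$. Then $c\ge\min(a,n-a)$. Since $\dft=1$, there is only one factor with $\mu_\tau\ne0$, and $a\in\{1,n-1\}$. This is the exceptional case (b).

\smallskip
\noindent\emph{Row 3.} The short root in $N$ has level $\frac12$, so $c\ge1=\dft$. There is only one factor with $\mu_\tau\neq0$, and we are in case (c).

\smallskip
\noindent\emph{Rows 4 and 5.} All coordinates of $\nu_\tau$ are $\pm\frac12$. In row 4 we get $c=m^2>m$. In row 5, the $n$ long roots in $N$ have level $\frac12$, so $c\ge n>\frac{n+1}2$. Both are impossible.

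\smallskip
\noindent\emph{Row 6.} For a vector we have $c\ge2=\dft$, and for a spinor $c=n-1>\dft$. So there is only one factor with $\mu_\tau\ne0$, and we are in case (c).

\smallskip
\noindent\emph{Row 7.} For a vector, $c=n-1$. For a spinor with $a$ positive coordinates, $c=\binom a2+\binom{n-a}2\ge n-2$. This exceeds $\lfloor\frac n2\rfloor$, as $n\ge5$.

\smallskip
\noindent\emph{Row 8.} We have $c=2m$ for a vector and $c=m^2$ for a spinor. Both exceed $m$.

\smallskip
\noindent\emph{Row 9.} The class of $b$ has order $4$, so some $\nu_\tau$ is a spinor. Let $\delta_i$ be the signs of its coordinates. The roots $\delta_i\ep_i+\delta_j\ep_j$ with $i\le m$ and $j\ge m+2$ are crossing roots. Since $m\ge2$, they are linearly dependent. This contradicts Proposition \ref{cross}.

\smallskip
\noindent\emph{Rows 10 and 11.} The factor contains $16$, resp.\ $27$, roots of $N$. The restriction of $\nu_\tau$ to $R_0$ is minuscule or zero, so at most $6$, resp.\ $16$, of these roots lie in $R_0$. Hence $c\ge10>\dft$.

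\smallskip
This shows that $(G,\mu)$ is exceptional.

Conversely, suppose that $(G,\mu)$ is in case (b) or (c). Let $H'\subset H$ be the image of the unramified group
$${\rm U}_{n-1}\times{\rm U}_1\ \text{ in case (b)},\qquad \SO^-_{n-1}\ \text{ in case (c), $n$ odd},\qquad \SO^-_{n-2}\times\SO^-_2\ \text{ in case (c), $n$ even}.$$
Here $\SO^-$ denotes the non-split unramified form. The element $-1$ of the first factor gives an involution $t\in H(O_F)$ which is central in $H'$. We may assume that $\mu$ is the standard minuscule coweight of the first factor of $G'=\Res_{F/\Q_p}H'$.

Let $b'$ be basic in $B(G',\mu)$. The center of $G'$ is anisotropic, so $b'$ is basic in $G$ as well, and we may take $b=b'$. The class of $\mu$ in $\pi_1(G'^{\rm ad})_\sigma$ is trivial, so $b'$ has defect $0$ in $G'$. By \eqref{dim}, applied to $G'$ and to $G$, the subscheme $X_\mu^{G'}(b')$ of $X$ has the same dimension as $X$. In the three cases this dimension is $\frac{n-2}2$, $\frac{n-3}2$ and $\frac{n-4}2$. The involution $t$ lies in $J$ and fixes this subscheme pointwise. Hence $t\in\Gamma_{Z'}$ for some component $Z'$.

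Finally, $J$ acts transitively on the components of $X$. Indeed, by \cite{N,ZZ}, the number of orbits is the multiplicity of a certain weight of $(\hat T^\sigma)^\circ$ in the representation $V_\mu$ of the dual group, and in cases (b) and (c) all such multiplicities are at most $1$. So $\Gamma_Z$ is conjugate to $\Gamma_{Z'}$, and it is not torsion free. \qed

\section{The case when $H$ is $\PGL_n$}\label{typeA}

If $(G,\mu)$ is in case (a), then $\dim X=0$. So $\Gamma_Z=P=O_D^\times/O_F^\times$, for a central division algebra $D$ of degree $n$ over $F$. This group contains non-trivial roots of unity. The exceptional pair $(\PGL_4,\omega_2^\vee)$ is covered by the argument for case (c) at the end of section \ref{notA}.

Now suppose that $\Gamma_Z$ is not torsion free. Then we are in row 1 with $e>1$, and \eqref{bound} holds. Fix a factor with $\mu_\tau\ne0$. We represent the components of $\lambda$ and $\lambda'$ in this factor by vectors $(\lambda_i)$ and $(\lambda_i')$ in $(\frac1e\Z)^n$, with
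$$\lambda_i'=\lambda_i+1\ \text{ for }i\in S,\qquad\lambda_j'=\lambda_j\ \text{ for }j\notin S .$$
Here $S$ is a subset of $\{1,\dots,n\}$ with $m$ elements, $0<m<n$. Each class in $\frac1e\Z/\Z$ occurs $n/e$ times among the $\lambda_i$. The crossing roots in this factor are the roots $\ep_i-\ep_j$ with $i\in S$, $j\notin S$ and $0<\lambda_j-\lambda_i<1$.

\begin{lemma}\label{half}
The factor contains at least $n/2$ crossing roots.
\end{lemma}

\begin{proof}
The statement is unchanged if we interchange $\lambda$ with $\lambda'$, and $S$ with its complement. So we may assume that $m\le n/2$. Fix $i\in S$. Call $j\notin S$ \emph{low} if $\lambda_j\le\lambda_i$, and \emph{high} if $\lambda_j\ge\lambda_i+1$. Every other $j\notin S$ gives a crossing root.

Let $t$ be the maximum of $\lambda_i-\lambda_j$ over the low indices, and let $t'$ be the maximum of $\lambda_j-\lambda_i-1$ over the high indices. An empty maximum is taken to be $0$. We claim that $t+t'<s_0$. This follows from \eqref{bound} for $\lambda$ if there is a high index, and from \eqref{bound} for $\lambda'$ if there are only low indices. It is trivial if there are neither.

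The interval $[\lambda_i-t,\lambda_i+t']$ therefore contains at most $es_0$ points of $\frac1e\Z$. Modulo $\Z$, it contains $\lambda_i$ and the $\lambda_j$ for all low or high $j$. So there are at most $ns_0-1\le\frac n2-1$ low or high indices. Thus $i$ occurs in at least $\frac n2+1-m$ crossing roots. The total number is at least $m(\frac n2+1-m)$, and this is at least $\frac n2$.
\end{proof}

Since $\dft<n$, Lemma \ref{half} and Proposition \ref{cross} show that only one $\mu_\tau$ is non-zero. In particular $e=n/\gcd(m,n)$.

\begin{lemma}\label{spread}
We have $r+1\ge m(n-m)/n$.
\end{lemma}

\begin{proof}
In the other factors, $\lambda$ and $\lambda'=\varphi\lambda$ agree. So in our factor $\lambda'=\varphi^d\lambda$, and $\varphi^d$ acts through the Weyl group because $H$ is split. Comparing the sums of the coordinates, we obtain a permutation $\pi$ with
$$\lambda_{\pi(i)}=\lambda_i+1-\tfrac mn\ \text{ for }i\in S,\qquad\lambda_{\pi(j)}=\lambda_j-\tfrac mn\ \text{ for }j\notin S .$$
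It suffices to show that the $m$ open intervals $(\lambda_i,\lambda_{\pi(i)})$, $i\in S$, are disjoint, since each has length $(n-m)/n$.

Suppose that the intervals for $i\neq i'$ share a point $t$. We may assume that $t$ is not one of the coordinates. The permutation $\pi$ moves as many coordinates downwards across $t$ as upwards. Hence there are two indices $j,j'\notin S$ with $\lambda_{\pi(j)}<t<\lambda_j$ and $\lambda_{\pi(j')}<t<\lambda_{j'}$. Then $\lambda_i<\lambda_j$ and $\lambda_{\pi(j)}<\lambda_{\pi(i)}$, which means that $0<\lambda_j-\lambda_i<1$. The same holds for the three other pairs. So
$$\ep_i-\ep_j,\qquad\ep_i-\ep_{j'},\qquad\ep_{i'}-\ep_j,\qquad\ep_{i'}-\ep_{j'}$$
are crossing roots. They are linearly dependent, which contradicts Proposition \ref{cross}.
\end{proof}

We may assume that $m\le n/2$. By Lemma \ref{spread} and \eqref{bound},
$$m(n-m)/n<1+s_0\le\tfrac32 .$$
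This excludes $m\ge3$, and it excludes $m=2$ with $n\ge8$. For $(m,n)=(2,6)$ and $(2,7)$, the first inequality reads $\frac43<\frac43$, resp.\ $\frac{10}7<\frac{10}7$, so these do not occur either. The cases $m=1$ and $(m,n)=(2,4)$ are exceptional.

There remains $(m,n)=(2,5)$. Here $e=5$ and $r\ge\frac15$, so $\Gamma_Z\subset P_{2/5}$ by Theorem \ref{structure}. By \eqref{tf}, torsion can occur only for $p=3$, and then $J$ contains an element of order $3$. But $J=D^\times/F^\times$ for a division algebra $D$ of degree $5$. An element of $D$ whose cube lies in $F$ generates a field whose degree is at most $3$ and divides $5$, so it lies in $F$. This contradiction completes the proof of Theorem \ref{local}. \qed

\section{Proofs of Propositions \ref{span}, \ref{comm} and \ref{cross}}\label{proofs}

\subsection{The modules $\g_s$}

Since $H$ is not of type $G_2$, the non-zero Cartan integers $\langle\alpha,\beta^\vee\rangle$ and the structure constants $N_{\alpha\beta}$ of a Chevalley basis lie in $\{\pm1,\pm2\}$. As $p$ is odd, they are non-zero in $k$. In particular $[\g^\alpha,\g^{-\alpha}]\neq0$. Moreover, a dominant weight of $M$ which is a root of $G$ is $p$-restricted. By Steinberg's theorem \cite[Theorem 13.3]{St}, an irreducible $M$-module with such a highest weight remains irreducible under $M^{\rm sc}(\F_p)$.

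Let $\mathcal O$ be the set of simple affine roots for $C$ which do not vanish at $y$. Since $y$ is a vertex for $J_b$, the set $\mathcal O$ is a single $\Phi$-orbit, and each of its elements takes the value $1/e$ at $y$. For $s\notin\Z$, we decompose $\g_s$ into \emph{blocks}, by collecting the root spaces whose roots are congruent modulo $\Z R_0$.

\begin{lemma}\label{blocks}
Let $s\in\frac1e\Z$ be positive and not an integer. Each block of $\g_s$ is irreducible under $M$ and under $M(\F_p)$, and $\Phi$ permutes the blocks transitively.
\end{lemma}

\begin{proof}
Consider the analogue of a block over $\mathbb C$. Two irreducible representations whose highest weights are congruent modulo the root lattice have a weight in common. The weights of a block have multiplicity one, so the complex block is irreducible. Hence any two roots of the block are joined by a chain of roots of the block with successive differences in $R_0$. The structure constants are non-zero in $k$, so the block is irreducible under $M$. By Steinberg's theorem it is irreducible under $M(\F_p)$.

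If $s\equiv\pm\frac1e$ modulo $\Z$, the blocks correspond to the elements of $\mathcal O$, and transitivity follows. Other levels occur only in rows 1 and 9 of the table. In row 9, with $s\equiv\frac12$, there is one block in each factor. In row 1, the blocks in each factor are indexed by the pairs $(j,j+es)$ with $j\in\Z/e$, and $\Phi^d$ acts on these by translation by a generator of $\Z/e$.
\end{proof}

Let $M_1$ be a simple factor of $M^{\rm ad}$ over $k$, with Lie algebra $\m_1$. Let $\m_1'\subset\m_1$ be the subalgebra generated by the root spaces. Then $M$ acts trivially on $\m_1/\m_1'$.

\begin{lemma}\label{adj}
The module $\m_1'$ is irreducible under $M^{\rm sc}(\F_p)$, and $\m_1$ has no non-zero vector invariant under $M^{\rm sc}(\F_p)$.
\end{lemma}

\begin{proof}
The centralizer of $\m_1'$ in $\m_1$ is stable under the maximal torus. It contains no root space. It meets the Cartan subalgebra trivially, because $M_1$ is adjoint. So it is zero.

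Consequently, a non-zero $M$-submodule of $\m_1'$ contains a root space $\g^\alpha$. It then contains $[\g^\alpha,\g^{-\alpha}]$, and hence every $\g^\beta$ with $\langle\beta,\alpha^\vee\rangle\neq0$. Since the root system of $M_1$ is irreducible, the submodule is all of $\m_1'$. Steinberg's theorem gives the first assertion.

If $v\in\m_1$ is invariant, then ${\rm ad}(v)$ acts on $\m_1'$ by a scalar, by Schur's lemma. A scalar derivation of a non-abelian Lie algebra vanishes. So $v$ centralizes $\m_1'$, and $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
(i) Suppose that $v\notin\z_s$. Let first $s\notin\Z$. Since $v$ is $\Phi$-invariant, Lemma \ref{blocks} shows that $v$ has a non-zero component in the block containing $\g^\alpha$. The $M(\F_p)$-translates of this component span the block, and $\Ad(m)$ preserves the block. This contradicts the hypothesis.

Now let $s\in\Z$, and let $M_1$ be the factor of $M^{\rm ad}$ containing $\alpha$. Since $\Phi$ permutes the factors transitively, the image $v_1$ of $v$ in $\m_1$ is non-zero. By hypothesis, the span of the $M(\F_p)$-translates of $v_1$ does not contain $\m_1'$. By Lemma \ref{adj}, it meets $\m_1'$ trivially, so it embeds in $\m_1/\m_1'$. Hence $v_1$ is invariant, which contradicts Lemma \ref{adj}.

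(ii) Let $\Gamma$ be the image of the subgroup in $M^{\rm ad}(\F_p)$, and suppose that $\Gamma\ne1$. Let $\Sigma$ be the image of $M^{\rm sc}(\F_p)$. It normalizes $\Gamma$. If $M^{\rm ad}$ is $\PGL_2$ over $\F_3$, then $\Sigma\simeq\mathfrak A_4$, and $\Gamma$ contains the Klein four-group, which has no fixed point on $\mathbb P^1(k)$.

In all other cases $\Sigma$ is simple, since $p$ is odd \cite[Theorem 24.17]{MT}. An element centralizing $\Sigma$ acts on each $\m_1'$ by a scalar Lie algebra automorphism, and is therefore trivial. So $1\ne[\Gamma,\Sigma]\subset\Gamma\cap\Sigma$, and $\Gamma\supset\Sigma$. But $\Sigma$ acts irreducibly on each $\m_1'$, whereas a proper parabolic subgroup preserves the Lie algebra of its unipotent radical. In either case $\Gamma$ lies in no proper parabolic subgroup.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comm}]
The complex analogue of $\bigoplus_{s>0}\g_s$ is the positive part of a loop algebra, for the grading which gives degree $1/e$ to the elements of $\mathcal O$ and degree $0$ to the other simple affine roots. It is generated by its part of degree $1/e$. This has three consequences:
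\begin{itemize}
\item the roots of level $1/e$ generate the root lattice, which is $X^*(T)$;
\item every non-zero class in $\frac1e\Z/\Z$ is the level of a root;
\item for $s\notin\Z$, every root of level $s+\frac1e$ is the sum of a root of level $s$ and a root of level $\frac1e$.
\end{itemize}

(i) By the first consequence, the kernel of the action meets $T(k)$ trivially. A closed normal subgroup of $M(k)$ with this property is trivial.

(ii) Let $s\in\Z$. Then $\z_{s+1/e}=0$, and we have to show that the annihilator of $\g_{1/e}$ in $\Lie M$ vanishes. This annihilator is a $T$-stable ideal, and it meets $\mathfrak t$ trivially by the first consequence. It contains no $\g^\alpha$, since it would then contain $[\g^\alpha,\g^{-\alpha}]\subset\mathfrak t$. So it is zero.

Let $s\notin\Z$. Put $\z=\z_{s+1/e}$ if there is a root of level $s+\frac1e$, and $\z=0$ otherwise. The set of $v\in\g_s$ with $[v,\g_{1/e}]\subset\z$ is a subspace stable under $M$ and $\Phi$. By Lemma \ref{blocks}, it is $0$ or $\g_s$. So it suffices to see that $[\g_s,\g_{1/e}]\not\subset\z$. In the first case, this bracket contains a root space, by the third consequence. In the second case $s+\frac1e\in\Z$, and the bracket contains $[\g^{-\alpha},\g^\alpha]\neq0$ for $\alpha$ of level $1/e$.
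\end{proof}

\subsection{The crossing roots}

\begin{proof}[Proof of Proposition \ref{cross}]
Let $y'$ be the barycenter of $C$. It is fixed by $\Phi$. Put $\xi=y'-x_0$ and $\xi'=y'-\Phi x_0$, so that $\xi'=\varphi\xi=\xi+\nu$. No root takes an integral value on $\xi$. We write $N=N_+\sqcup N_0\sqcup N_-$, according as
$$\alpha(\xi)>0,\qquad-1<\alpha(\xi)<0,\qquad\alpha(\xi)<-1 .$$
Since $y\in\overline C$, every crossing root lies in $N_0$. We will show that $N_0$ is linearly independent and has at most $\dft$ elements.

Let $Y$ be the set of vertices $x\in I\Phi x_0$ with $\inv(x_0,x)=\mu$. For $g\in I$, we have
\begin{equation}\label{lang}
gx_0\in X\iff g^{-1}\Phi(g)\,\Phi x_0\in Y .
\end{equation}
In particular, $Y$ is not empty. Since $\mu$ is minuscule, the vertices $x$ with $\inv(x_0,x)=\mu$ form a flag variety for the reductive quotient at $x_0$. The stabilizer of $x_0$ in $I$ acts on it through the Borel subgroup with roots $\{\alpha\mid\alpha(\xi)>0\}$. Every orbit of this Borel subgroup contains a point of $\cA$, whereas $I\Phi x_0$ contains only one point of $\cA$. Hence $Y$ is the Schubert cell through $\Phi x_0$. It follows that $-\nu=\Phi x_0-x_0$ is conjugate to $\mu$, that $|N|=\langle2\rho,\mu\rangle$, and that $\dim Y=|N_+|$.

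The orbit $Ix_0$ has dimension $\sum_{\alpha>0}\lfloor|\alpha(\xi)|\rfloor$, for any choice of positive roots. The same formula with $\xi'$ gives the dimension of $I\Phi x_0$. The two sums are equal, because $\xi'=\varphi\xi$. Their difference is $|N_+|-|N_-|$, because $\xi'=\xi+\nu$. So $|N_+|=|N_-|$.

Now pass to the quotient of $I$ by a $\Phi$-stable congruence subgroup which acts trivially on both orbits. On this quotient, the Lang map $g\mapsto g^{-1}\Phi(g)$ is finite and surjective. Hence \eqref{lang} gives
$$\dim(X\cap Ix_0)=\dim Y+\dim Ix_0-\dim I\Phi x_0=|N_+|=\langle\rho,\mu\rangle-\tfrac12|N_0| .$$
The left side is at least $\dim Z$. By \eqref{dim}, we conclude that $|N_0|\le\dft$.

Write $\varphi=w\theta$, where $w\in W$ and $\theta$ preserves the Weyl chamber containing $\xi$. Then $\dim V^\theta=\rk_{\Q_p}G$ and $\dim V^\varphi=\rk_{\Q_p}J_b$. The roots in $N_0$ are exactly those which are negative on $\xi$ and positive on $\xi'$. So $w$ is the product, in some order, of the reflections in the roots of $N_0$. Therefore
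$$V^\theta\cap\bigcap\nolimits_{\alpha\in N_0}\ker\alpha\ \subset\ V^\varphi .$$
Thus $N_0$ spans a space of dimension at least $\dft$. As $|N_0|\le\dft$, it is linearly independent.
\end{proof}

\section{Proofs of Theorem \ref{global} and Corollary \ref{siegel}}

\begin{proof}[Proof of Theorem \ref{global}]
Let $X_\mu(b)$ now denote the basic affine Deligne--Lusztig variety for $\mathbf G_{\Q_p}$. By the uniformization theorem \cite{HP,XZ}, the perfection of $\cS_{\rm bas}$ is
$$\mathbf I(\Q)\backslash X_\mu(b)\times\mathbf G(\mathbb A_f^p)/K^p .$$
Here $\mathbf I$ is the group of tensor-preserving self-quasi-isogenies of a base point. It is an inner form of $\mathbf G$, with $\mathbf I_{\Q_p}=J_b$. For $z=[x,g]$, the group $\Aut(z)$ is a finite subgroup of $\mathbf I(\Q)$ which fixes $x$.

Write $\mathbf G^{\rm ad}_{\Q_p}=\prod_jG_j$, with $\Q_p$-simple factors $G_j$. The map $X_\mu(b)\to\prod_jX_{\mu_j}(b_j)$ identifies each connected component of the source with one of the target, cf.\ \cite[\S2.4]{CKV}. So an irreducible component $Z$ of $X_\mu(b)$ is a product $\prod_jZ_j$. For each $\Q$-simple factor of $\mathbf G^{\rm ad}$, choose a $\Q_p$-simple factor $G_j$ as in the hypothesis. Let $Z^\circ\subset Z$ be the dense open subset of points whose projections to the chosen factors lie in the sets $Z_j^\circ$ of Corollary \ref{generic}.

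Let $x\in Z^\circ$ and $\gamma\in\Aut([x,g])$. The image of $\gamma$ in each chosen factor is an element of finite order of $\Gamma_{Z_j}$. By Theorem \ref{local}, it is trivial. Now the group of rational points of a $\Q$-simple adjoint group injects into each of its $\Q_p$-simple factors. Hence $\gamma$ has trivial image in $\mathbf I^{\rm ad}(\Q)$. So $\gamma$ lies in the center of $\mathbf I$, which is the center of $\mathbf G$.

Finally, $\cS_{\rm bas}$ is equidimensional, and it is covered by the images of finitely many sets $Z\times\{g\}$. The images of the sets $(Z\smallsetminus Z^\circ)\times\{g\}$ have smaller dimension. We take for $U$ the complement of their closures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{siegel}]
We take $G={\rm PGSp}_{2g}$, so that we are in row 4 or 5 of the table. We first show that $r+1\ge g/2$. After changing the signs of some coordinates, we have $\nu=(\frac12,\dots,\frac12)$, and $N$ consists of the roots $\ep_i+\ep_j$ with $i\le j$. All $\lambda_i$ lie in $\frac12\Z$ if $g$ is even, and in $\frac14+\frac12\Z$ if $g$ is odd. Since $\varphi\in W$, the numbers $|\lambda_i'|$ are a permutation of the numbers $|\lambda_i|$.

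In passing from $\lambda_i$ to $\lambda'_i$, the absolute value rises by $\frac12$ if $\lambda_i\ge0$, falls by $\frac12$ if $\lambda_i\le-\frac12$, and is unchanged if $\lambda_i=-\frac14$. Two indices $i,j$ of the last kind would give the dependent crossing roots $2\ep_i$, $2\ep_j$ and $\ep_i+\ep_j$. So there is at most one such index, and exactly $\lfloor g/2\rfloor$ indices rise.

Suppose that two rising indices $i,i'$ have $\lambda_i=\lambda_{i'}$. As in Lemma \ref{spread}, there are then two falling indices $j,j'$ with $\lambda_j=\lambda_{j'}=-\lambda_i-\frac12$. They give four dependent crossing roots $\ep_i+\ep_j$, $\ep_i+\ep_{j'}$, $\ep_{i'}+\ep_j$ and $\ep_{i'}+\ep_{j'}$, which is impossible. So the rising indices have distinct values $\lambda_i$. Hence $\max_i|\lambda_i'|\ge g/4$, that is, $r+1\ge g/2$.

For even $g$, the root system $R_0$ contains all roots $2\ep_i$, so $\z_s=0$ for all $s>0$. For odd $g$, the number $\frac g2-1$ is not an integer. Since $g\ge3$, Theorem \ref{structure} gives in both cases
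\begin{equation}\label{upper}
\Gamma_Z\subset P_{(g-1)/2}.
\end{equation}

By Li and Oort \cite{LO}, the points with $a$-number $1$ are dense in $Z$. At such a point, $\ker\eta=Y_0[\Pi^{g-1}]$, and this group contains the kernel of $Y_0\to Y$. Let $\Lambda$ be the Dieudonn\'e lattice of $Y_0$. It takes only finitely many values on $Z$, so it is constant on a dense open subset. The self-dual lattice chain $(\Pi^i\Lambda)_i$ then defines a point of the building of $J_b$ which is fixed by $P$. This point must be $y$.

For $i\ge1$, let $U_i$ be the group of automorphisms of $(Y_0,\eta)$ which are congruent to $1$ modulo $\Pi^i$. It is the Moy--Prasad subgroup of depth $i/2$ at $y$ in the simply connected cover of $J_b$. Since $p$ is odd, it maps isomorphically onto $P_{i/2}$. The group $U_{g-1}$ acts trivially on $Y_0[\Pi^{g-1}]$, so it acts on $Y$. Conversely, by \eqref{upper} and Corollary \ref{generic}, at a general point every automorphism of the polarized $p$-divisible group $Y$ lies in $\pm U_{g-1}$.
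\end{proof}

\section{Concluding remarks}\label{concl}

\noindent a) Theorem \ref{local} fails for $p=2$, for every split $H$ which has a minuscule coweight $\mu_1\ne0$. Let $F/\Q_2$ be unramified quadratic, and take $\mu=(\mu_1,-w_0\mu_1)$ and $b=1$. Let $o$ be the base vertex in the building of $H$ over $L$. The pairs $(o,x)$ with $\inv(o,x)=\mu_1$ form a projective subvariety of $X$ of dimension $\langle\rho,\mu\rangle$, hence an irreducible component. It is fixed pointwise by the kernel of $H(O_F)\to H(\F_4)$. This kernel contains $\chi(-1)$ for every cocharacter $\chi$ of a split maximal torus. We have not determined the generic stabilizers for $p=2$.

\smallskip

\noindent b) Comparison with the classification in \cite{GHN} shows that the exceptional pairs are exactly the fully Hodge--Newton decomposable pairs for which $J_b$ is not quasi-split.

\smallskip

\noindent c) When the hypothesis of Theorem \ref{global} fails, the answer depends on whether the local torsion comes from $\mathbf I(\Q)$, and we do not decide this in general. Both possibilities occur. For the Siegel threefold, the generic automorphism group is $\{\pm1\}$ for all odd $p$ \cite{I,KP}. On the other hand, consider signature $(1,n-1)$ at an inert prime, with $n$ even. The products of a supersingular abelian variety of signature $(1,n-2)$ with a CM elliptic curve of signature $(0,1)$ form families of dimension $(n-2)/2$. They fill out components of the supersingular locus for the corresponding hermitian lattice, and they carry the non-central automorphism $(-1,1)$.

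\end{document}
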